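# A direct proof of the biequivalence of path categories and axiomatic Martin-Löf type theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Otten and Spadetto showed that path categories are the weak models of type theory with axiomatic =-types and extensional 𝟙- and Σ-types. They deduced that, under the logical framework condition, structured path categories are biequivalent to the strict models. We give a short, self-contained proof of both statements. It is organised around *inductive* maps: maps $w$ such that a fibration has a section as soon as its pullback along $w$ has one. The proof needs no parametrized eliminator and no groupoid laws for paths. It never uses the computation axiom as a hypothesis, and so it also shows that this axiom is redundant in the presence of extensional 𝟙- and Σ-types.

## 1 Introduction and motivation

An identity type is *axiomatic* when its computation rule is witnessed by a path and need not hold definitionally. Its homotopical counterpart is a path object in a path category, in the sense of Van den Berg and Moerdijk [3]. In analogy with the theorem of Clairambault and Dybjer for extensional type theory [7], Otten and Spadetto [10] made this precise as an isomorphism and a biequivalence of 2-categories:

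$$\mathsf{PathCat}\;\cong\;\mathsf{DispCat}^{\mathsf{root}}_{=_{\mathsf{axi}},\mathbb 1_{\mathsf{ext}},\Sigma_{\mathsf{ext}}},\qquad \mathsf{PathCat}^{\mathsf{structured,LF}}\;\simeq\;\mathsf{DispCat}^{\mathsf{strict,LF,root}}_{=_{\mathsf{axi}},\mathbb 1_{\mathsf{ext}},\Sigma_{\mathsf{ext}}}.$$

We abbreviate the two right-hand sides to $\mathsf{Weak}$ and $\mathsf{Strict}^{\mathsf{LF}}$.

The hard direction goes from =-types to path categories. Its central step is that a fibration $p:A\twoheadrightarrow\Gamma$ which is a homotopy equivalence remains one after pullback. Our argument for it runs as follows. Transport makes every homotopy equivalence inductive. So $p$ has a section $a$, which is inductive too. The statement "$x$ and $apx$ are equal in the fibre over $px$" holds by reflexivity when $x$ is in the image of $a$. It therefore holds for all $x$, and it survives pullback because it is a fibrewise statement.

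**Our contribution.** We prove both displayed results from the definitions, as Theorem 14 and Corollary 18. The table compares the two proofs.

| Step | In [10] | Here |
|---|---|---|
| From =-types to path categories | Derive the parametrized based eliminator following [4], then the parametrized unbased one; compare re-indexed =-types; invoke [2, Theorem 5.16] | Section 5 and Proposition 13, from based elimination alone |
| From path categories to =-types | Invoke the lifting and saturation theorems of [3] | Proposition 12, from the same lemmas |
| Strictification | Pass to comprehension categories and split twice, invoking [9] and [5] | One explicit splitting, Theorem 17 |

The further results of [10] on Π-types and display map path categories are not treated here.

**Related work.** The closest earlier proof of the hard direction is that of Van den Berg [2], which starts from a parametrized eliminator with a propositional computation rule. For intensional =-types the corresponding results are in [1, 8, 11].

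Several of our arguments are borrowed. The factorisation through a mapping path space is Brown's [6]. Proposition 12 follows [3, Section 2], where liftings that make only the lower triangle commute are called *lower fillers*. That paper uses them to show that a path object is the least equivalence relation, and that a section of an equivalence is a homotopy inverse. Our observation is that such arguments work fibrewise, and before the path category axioms are available, so that they can be used to prove those axioms.

The splitting is the local universes construction of Lumsdaine and Warren [9], with contexts presented as in Voevodsky's universe construction [12]. We use classifying objects as in [9, 5]. We claim no novelty for this method, and include the instance we need in full.

**Structure of the paper.** Sections 2–4 recall the definitions. Section 5 proves three lemmas on inductive maps. Section 6 establishes the isomorphism and Section 7 the biequivalence. Appendix A checks that the different ways of saying that a functor weakly preserves =-types agree.

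## 2 Syntax

Fix a term $a:A$, a family $C(x,\chi)$ indexed by $x:A$ and $\chi:a=x$, and a term $d:C(a,\mathsf{refl})$. The based elimination rule and the β-axiom provide terms

$$\mathsf{ind}_d(x,\chi):C(x,\chi)\qquad\text{and}\qquad \beta_d:\mathsf{ind}_d(a,\mathsf{refl})=d.$$

Together with formation and introduction, these are the rules of an *axiomatic =-type*. The 𝟙- and Σ-types are *extensional*, which means that their β- and η-rules hold definitionally.

## 3 Display map categories

The definitions in this section and the next are those of [10], written in diagrammatic form.

**Definition 1 (Display map category).** A *display map category* is a category with a class of *display maps*, closed under isomorphism of arrows, whose pullbacks along arbitrary maps exist and are display maps. A *fibration* ($\twoheadrightarrow$) is a finite composite of display maps. The category is *rooted* if it has a terminal object $1$ and all maps to $1$ are fibrations.

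A *type* over $\Gamma$ is a display map $A\to\Gamma$, and a *term* is a section of it. Its re-indexing along $\sigma:\Delta\to\Gamma$ is $A[\sigma]:=\Delta\times_\Gamma A$.

Let $q:C\to Y$ be a type. A *lift* of $f:X\to Y$ is a map $d:X\to C$ with $qd=f$, or equivalently a term of $C[f]$. We say that $C$ **holds at** $f$ if $f$ has a lift. If $C$ holds at $f$, then it holds at every composite $fg$. Also, $C[f]$ holds at $g$ iff $C$ holds at $fg$.

**Definition 2 (𝟙- and Σ-types).** Let $X\to\Gamma$ be the identity of $\Gamma$, respectively a composite of two display maps. An *extensional 𝟙-type*, respectively *Σ-type*, is a type $Y\to\Gamma$ with a *constructor* $i:X\to Y$ over $\Gamma$ satisfying the following condition. For every type over $Y$, the assignment $j\mapsto ji$ is a bijection from sections to lifts of $i$.

The inverse bijection is the eliminator, and the two inverse laws are the β- and η-rules.

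**Definition 3 (Reflexive relation).** A *reflexive relation* on a type $A\to\Gamma$ is a display map $(s,t):R\to A\times_\Gamma A$ with a map $r:A\to R$ such that $sr=tr=1$. It *relates* $f,g:X\to A$ if they agree over $\Gamma$ and $R$ holds at $(f,g)$. The *singleton* of a map $a:X\to A$ is the pullback $S_a:=X\times_A R$ of $s$ along $a$. It comes with *centre* and *endpoint* maps

$$c_a:=(1,ra):X\to S_a,\qquad e_a:=t\pi_1:S_a\to A,\qquad\text{so that } e_ac_a=a.$$

A reflexive relation is exactly the formation and introduction data of an =-type. The object $S_a$ is the context $(x:A,\ \chi:a=x)$, and $c_a$ is the substitution $(a,\mathsf{refl})$.

For $\sigma:\Delta\to\Gamma$, we obtain a reflexive relation $R[\sigma]:=\Delta\times_\Gamma R$ on $A[\sigma]$. Write $\pi:A[\sigma]\to A$ for the projection. Pasting of pullbacks gives:

> **(†)** The relation $R[\sigma]$ relates two maps $f,g$ that agree over $\Delta$ iff $R$ relates $\pi f$ and $\pi g$. The singleton of $a$ for $R[\sigma]$ is the singleton of $\pi a$ for $R$, with the same centre.

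**Definition 4 (=-type).** A reflexive relation on $A\to\Gamma$ is an *axiomatic =-type* if, for every term $a$ of $A$, every type $C$ over $S_a$, and every lift $d$ of $c_a$ to $C$:

- **(E)** there is a section $j$ of $C$, such that
- **(β)** the terms of $C[c_a]$ given by $jc_a$ and $d$ are related by the =-type of $C[c_a]$.

It will not matter which =-type of $C[c_a]$ is meant. We never use (β) as a hypothesis, and we will prove it for every reflexive relation on $C[c_a]$.

An =-, 𝟙- or Σ-type is *weakly stable* if all its re-indexings, with the re-indexed constructor, are again of that kind. By (†), an =-type is weakly stable iff (E) and (β) hold for all maps $a:X\to A$.

A *weak model* is a rooted display map category with weakly stable axiomatic =-types and weakly stable extensional 𝟙- and Σ-types. These are the objects of $\mathsf{Weak}$. Its 1-cells are the functors that preserve display maps, their pullbacks and the terminal object, and that send weakly stable =-, 𝟙- and Σ-types to types of the same kind (see also Appendix A). Its 2-cells are all natural transformations.

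### 3.1 Strict models

A *strict model* is a weak model with the following choices:

- a class of *strict* display maps, such that every display map is isomorphic to a strict one;
- strict re-indexings of strict types, with $A[1]=A$ and $A[\sigma\tau]=A[\sigma][\tau]$;
- a decomposition of each $\Gamma\to1$ into strict display maps and isomorphisms;
- strict =-, 𝟙- and Σ-types for strict types, with their constructors, eliminators and β-witnesses, all commuting with re-indexing on the nose.

As in [10], 1-cells between strict models need not preserve these choices.

## 4 Path categories

**Definition 5 (Path category [3]).** A *clan* [8] is a rooted display map category in which display maps include the identities and are closed under composition. In a clan, display maps and fibrations coincide. A *path category* is a clan with a class of *equivalences* that satisfies the axioms below, where a *trivial fibration* is a fibration that is an equivalence.

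1. Every isomorphism is an equivalence.
2. If $gf$ and $hg$ are equivalences, then so are $f$, $g$, $h$ and $hgf$.
3. Trivial fibrations are stable under pullback.
4. Trivial fibrations have sections.
5. Every $A\twoheadrightarrow1$ has a reflexive relation in which $r$ is an equivalence, called a *path object*.

Taking one map in axiom 2 to be an identity gives 2-out-of-3. A reflexive relation on an arbitrary fibration is a *path fibration* if its map $r$ is an equivalence.

A *clan morphism* is a functor preserving fibrations, their pullbacks and the terminal object. The 1-cells of $\mathsf{PathCat}$ are the clan morphisms that preserve trivial fibrations, and its 2-cells are all natural transformations.

A path category is *structured* if it has a class of strict fibrations that contains every fibration up to isomorphism, with chosen strict pullbacks of them, chosen path fibrations, and a chosen terminal object. Again, 1-cells need not preserve the choices.

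## 5 Inductive maps

Throughout this section we work in a clan.

**Definition 6 (Inductive map, homotopy).** A map $w:X\to Y$ is *inductive* if every fibration over $Y$ that holds at $w$ has a section. For a fibration $A\twoheadrightarrow\Gamma$ and maps $f,g:X\to A$ that agree over $\Gamma$, we write $f\simeq_\Gamma g$ if *every* reflexive relation on $A\twoheadrightarrow\Gamma$ relates $f$ and $g$. We write $\simeq$ for $\simeq_1$.

Both notions depend only on the clan.

**Lemma 7.** *Let $A\twoheadrightarrow\Gamma$ be a fibration.*

1. *The relation $\simeq_\Gamma$ is reflexive, symmetric, and preserved by precomposition.*
2. *Let $B\twoheadrightarrow\Theta$ be a fibration, and let $u:A\to B$ lie over a map $\Gamma\to\Theta$. Then $f\simeq_\Gamma g$ implies $uf\simeq_\Theta ug$. In particular, it implies $f\simeq g$.*
3. *(Cancellation) Let $w:X\to Y$ be inductive, and let $f,g:Y\to A$ agree over $\Gamma$. Then $fw\simeq_\Gamma gw$ implies $f\simeq_\Gamma g$.*

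*Proof.* (1) Reflexivity is witnessed by $r$. Exchanging $s$ and $t$ in a reflexive relation gives another one, which proves symmetry. Lifts can be precomposed.

(2) A reflexive relation on $B$ pulls back along $u\times u:A\times_\Gamma A\to B\times_\Theta B$ to a reflexive relation on $A$.

(3) The pullback of any reflexive relation along $(f,g)$ holds at $w$, so it has a section. ∎

We now isolate the part of Definition 4 that we will use: weakly stable elimination, without the β-axiom.

**Definition 8 (J-relation).** A reflexive relation on $A\twoheadrightarrow\Gamma$ is a *J-relation* if $c_a$ is inductive for every map $a:X\to A$. A *J-clan* is a clan in which every fibration has a J-relation.

By (†), J-relations are stable under re-indexing. Taking $a=1_A$ shows that the map $r$ of a J-relation is inductive.

**Lemma 9.** *Let $R$ be a J-relation on $A\twoheadrightarrow\Gamma$.*

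1. *We have $f\simeq_\Gamma g$ iff $R$ relates $f$ and $g$.*
2. *Let $\sigma:\Delta\to\Gamma$, and let $f,g:X\to A[\sigma]$ agree over $\Delta$. Then $\pi f\simeq_\Gamma\pi g$ implies $f\simeq_\Delta g$.*
3. *(Transport) If $f\simeq_\Gamma g$, then every fibration over $A$ that holds at $f$ holds at $g$.*
4. *The relation $\simeq_\Gamma$ is transitive.*

*Proof.* (1) Since $r$ is inductive and $sr=tr$, cancellation gives $s\simeq_\Gamma t$. So $sh\simeq_\Gamma th$ for every $h:X\to R$. The other implication holds by definition.

(2) By (†), the J-relation $R[\sigma]$ relates $f$ and $g$. Apply (1) to it.

(3) and (4). Let $f,g:X\to A$, and let $h:X\to R$ satisfy $(s,t)h=(f,g)$. Suppose that a fibration $D$ over $X\times_\Gamma A$ holds at $(1,f)$. Its pullback along $(\pi_0,e_f):S_f\to X\times_\Gamma A$ holds at $c_f$, so it has a section. Precomposing with $(1,h):X\to S_f$ shows that $D$ holds at $(1,g)$.

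For (3), let $D$ be the pullback of the given fibration along $\pi_1$. For (4), given $k\simeq_\Gamma f$, let $D$ be the pullback of $R$ along $k\times1:X\times_\Gamma A\to A\times_\Gamma A$. Then $R$ relates $k$ and $g$, and (1) applies. ∎

In a J-clan $\mathcal C$, the relation $\simeq$ is therefore a congruence. A *homotopy equivalence* is a map that is invertible in the quotient category $\mathcal C/{\simeq}$. A *homotopy section* of $w$ is a map $g$ with $wg\simeq1$.

Singletons also give Brown's factorisation. Take a reflexive relation on $Y\twoheadrightarrow1$ and a map $f:X\to Y$. Then $(\pi_0,e_f):S_f\to X\times Y$ is the pullback of $(s,t)$ along $f\times1$, and product projections are fibrations. Hence

$$f=e_fc_f,\qquad\text{where } e_f:S_f\twoheadrightarrow Y\text{ is a fibration.}\tag{F}$$

**Lemma 10.** *In a J-clan, a map $w:X\to Y$ is inductive iff it has a homotopy section.*

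*Proof.* Suppose that $wg\simeq1$. A fibration that holds at $w$ holds at $wg$, and so at $1$ by transport.

Conversely, let $w$ be inductive, and form (F) for a J-relation on $Y\twoheadrightarrow1$. The fibration $e_w$ holds at $w$, so it has a section $(g,h)$. Then $wg=sh\simeq th=1$. ∎

## 6 From path categories to weak models and back

We first dispose of the extensional type formers.

**Proposition 11.** *A rooted display map category has extensional 𝟙- and Σ-types iff it is a clan. These types are weakly stable and are preserved by all clan morphisms.*

*Proof.* We show that the condition of Definition 2 holds iff $i:X\to Y$ is invertible. This suffices, because display maps are closed under isomorphism, and re-indexing and functors preserve isomorphisms.

An invertible $i$ clearly satisfies the condition. Conversely, assume the condition. We first find a retraction $v$ of $i$ over $\Gamma$. For 𝟙, take the display map $Y\to\Gamma$. For Σ, write the composite as $X\xrightarrow{q}A\to\Gamma$. Elimination into the re-indexing of $A$ to $Y$ gives $u:Y\to A$ over $\Gamma$ with $ui=q$. Elimination into $X[u]$ then gives $v:Y\to X$ with $qv=u$ and $vi=1$.

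In both cases, the sections $(1,iv)$ and $(1,1)$ of the type $Y\times_\Gamma Y\to Y$ agree after precomposition with $i$. So $iv=1$. ∎

**Proposition 12.** *In a path category:*

1. *If $w:X\to Y$ is an equivalence and $d$ is a lift of $w$ to a fibration $q:C\twoheadrightarrow Y$, then $q$ has a section $j$ with $jw\simeq_Yd$.*
2. *Every fibration has a path fibration. Every path fibration is a weakly stable =-type, and it satisfies (β) with respect to every reflexive relation on $C[c_a]$.*
3. *The equivalences are the homotopy equivalences.*

*Proof.* In a path fibration, $s$ is a trivial fibration because $sr=1$. Its pullback $S_a\to X$ is then trivial too, so every centre $c_a$ is an equivalence. Thus (F), formed with a path object, factors any map as an equivalence followed by a fibration. Factoring the diagonal $A\to A\times_\Gamma A$ gives a path fibration on $A\twoheadrightarrow\Gamma$.

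(1) Factor $d=mc$, with $c$ an equivalence and $m$ a fibration. Since $qmc=w$, the fibration $qm$ is trivial and has a section $z$. Then $j:=mz$ is a section of $q$. This already proves that all equivalences are inductive, and in particular that $z$ is.

The maps $jqm$ and $m$ agree over $Y$, and $jqmz=j=mz$. Cancellation gives $jqm\simeq_Ym$. Precomposing with $c$ gives $jw\simeq_Yd$.

(2) By (1), path fibrations are J-relations, so we are in a J-clan. Given $a:X\to A$, a type $C$ over $S_a$ and a lift $d$ of $c_a$, part (1) provides a section $j$ with $jc_a\simeq_{S_a}d$. By Lemma 9(2) with $\sigma=c_a$, the corresponding terms of $C[c_a]$ are homotopic over $X$. That is, every reflexive relation relates them.

(3) If $f\simeq g$, then $f=sh$ and $g=th$ for a map $h$ into a path object. As $s$ and $t$ are equivalences, $f$ is an equivalence iff $g$ is. So if $f$ has a homotopy inverse $g$, then $gf$ and $fg$ are equivalences, and $f$ is one by axiom 2.

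Conversely, an equivalence $f$ is inductive, so it has a homotopy section $g$ by Lemma 10. Then $fg$ is an equivalence, hence so is $g$, and $g$ has a homotopy section as well. In $\mathcal C/{\simeq}$ the map $g$ now has both a left and a right inverse. So $g$ is invertible there, and therefore so is $f$. ∎

The converse needs only elimination.

**Proposition 13.** *A J-clan with its homotopy equivalences is a path category, in which every J-relation is a path fibration.*

*Proof.* Axioms 1 and 2 hold for the maps inverted by any functor, here $\mathcal C\to\mathcal C/{\simeq}$.

The map $r$ of a J-relation has the retraction $s$, and it has a homotopy section by Lemma 10. So it is a homotopy equivalence. This proves axiom 5 and the last claim.

Let $p:A\twoheadrightarrow\Gamma$ be a trivial fibration. As a map, $p$ is inductive by Lemma 10. As a fibration, it holds at $p$. So it has a section $a$, which proves axiom 4.

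The section $a$ is a homotopy equivalence, so it is inductive as well. The maps $ap$ and $1_A$ agree over $\Gamma$, and $apa=a$. Cancellation gives

$$ap\simeq_\Gamma1_A.\tag{C}$$

Now let $p':A[\sigma]\twoheadrightarrow\Delta$ be a pullback of $p$, with induced section $a'$. Then $\pi a'p'=ap\pi\simeq_\Gamma\pi$, so $a'p'\simeq_\Delta1$ by Lemma 9(2). Hence $a'p'\simeq1$ by Lemma 7(2). Since also $p'a'=1$, the fibration $p'$ is trivial, which proves axiom 3. ∎

**Theorem 14.** *For a clan, the following are equivalent:*

- *(a) it is a weak model;*
- *(b) it is a J-clan;*
- *(c) it underlies a path category.*

*In that case the class of equivalences is unique, and weakly stable =-types, J-relations and path fibrations coincide. Forgetting the equivalences is an isomorphism of 2-categories $\mathsf{PathCat}\cong\mathsf{Weak}$.*

*Proof.* Weakly stable =-types are J-relations by (E), which gives (a)⇒(b). Proposition 13 gives (b)⇒(c), and Propositions 11 and 12(2) give (c)⇒(a). The equivalences are unique by Proposition 12(3). The same cycle of implications then identifies the three kinds of relation. Every weak model is a clan by Proposition 11, so we have a bijection on objects.

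The 2-cells are the same on both sides. For the 1-cells, by Proposition 11, it remains to show that a clan morphism $F$ between path categories preserves trivial fibrations iff it preserves path fibrations. Note that $F$ always sends reflexive relations to reflexive relations.

Suppose that $F$ preserves trivial fibrations. For any path fibration, $Fs$ is then trivial, so its section $Fr$ is an equivalence. Conversely, suppose that $F$ preserves path fibrations. Then it preserves $\simeq$ by Lemma 9(1). So it preserves homotopy equivalences, and hence trivial fibrations. ∎

**Remark 15.** The implication (b)⇒(a) says that an eliminator without any computation rule can be replaced by one that satisfies the β-axiom. Here is the reason in syntax. Let $C$ be a family over a singleton $S$ with centre $c$, and let $d:C(c)$. Eliminating into $\Sigma_{y:C(x)}\,(c,d)=(x,y)$ gives a section $j$ and a path $(c,d)=(c,jc)$ in $\Sigma_SC$. The family $(x,y)\mapsto(jx=y)$ is inhabited at $(c,jc)$, and hence at $(c,d)$ by transport.

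## 7 Strictification and coherence

**Definition 16 (Logical framework condition [9]).** A clan satisfies *LF* if the categorical dependent exponent $\Pi_AB\to\Gamma$ exists for every display map $A\to\Gamma$ and every display map or product projection $B\to A$. The map $\Pi_AB\to\Gamma$ need not be a display map. The superscript $\mathsf{LF}$ restricts a 2-category to objects satisfying LF and 1-cells preserving these exponents.

We use only one consequence of LF. For a fibration $p:U\twoheadrightarrow V$ and an object $V'$, put $[p,V']:=\Pi_U(U\times V')$. Then, naturally in $X$,

$$\text{maps }X\to[p,V']\quad\longleftrightarrow\quad\text{pairs }\big(\chi:X\to V,\ \ \chi':X\times_VU\to V'\big).\tag{L}$$

A strict model has chosen eliminators, so building one involves choices. We take the existence statements in the definitions to come with witnesses: sections of trivial fibrations, the exponents of LF, and isomorphisms from fibrations to strict ones. This is automatic under the axiom of choice, or when existence is read constructively. Such witnesses are also needed in [10], where a structured path category is given chosen eliminators. With them, the proof of Proposition 12 produces specified terms for (E) and (β).

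**Theorem 17 (Strictification).** *Every structured LF path category $\mathcal C$ is equivalent, as an LF path category, to a strict model $\mathcal C_!$.*

*Proof.* **Strict types.** A *code* over an object $X$ is a pair $A=(p,\chi)$ of a fibration $p:U\twoheadrightarrow V$, called its *universe*, and a map $\chi:X\to V$. Let $X.A$ be the chosen pullback $X\times_VU$. For $\sigma:\Delta\to X$, put $A[\sigma]:=(p,\chi\sigma)$, and let $\sigma^\triangledown:\Delta.A[\sigma]\to X.A$ be the induced map. Terms of $A$ correspond to lifts of $\chi$ to $U$, and they are re-indexed by precomposition. So re-indexing is strictly functorial, and it never changes the universe.

The objects of $\mathcal C_!$ are the finite lists $(A_1,\dots,A_n)$ in which $A_i$ is a code over $1.A_1.\cdots.A_{i-1}$. Its maps, fibrations and equivalences are those of $\mathcal C$ between the realisations $1.A_1.\cdots.A_n$. Realisation is fully faithful, and each object $X$ is isomorphic to the realisation of the single code $(X\twoheadrightarrow1,\,1_1)$. So realisation is an equivalence of LF path categories, and $\mathcal C_!$ is a weak model by Theorem 14.

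The strict display maps are the projections that drop the last code of a list. Each of them determines that code, so they inherit the strict re-indexing of codes. Any fibration $q$ is isomorphic to the projection of the code $(q,1)$. Every list reaches the empty list by a specified chain of projections. It remains to choose the type formers for codes, compatibly with re-indexing.

**Formation and introduction for =.** Let $A=(p,\chi)$, and let $P$ be the chosen path fibration on $p$. Write $A^\triangledown$ for the re-indexing of $A$ to $X.A$. Define $\mathsf{Id}_A$ by the universe $(s,t):P\twoheadrightarrow U\times_VU$ and the map $X.A.A^\triangledown\to U\times_VU$ given by the two projections to $U$. Define $\mathsf{refl}_A$ by the lift $X.A\to U\xrightarrow{r}P$.

Both commute with re-indexing, because the projections to $U$ do. The resulting reflexive relation is $P[\chi]$. It is a J-relation by (†), and hence a path fibration.

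**Elimination and computation for =.** The premises over $X$ form a tuple $(A,a,C,d)$. Fix the universes $p:U\twoheadrightarrow V$ of $A$ and $p':U'\twoheadrightarrow V'$ of $C$. The remaining data can be described as follows, naturally in $X$.

- The pair $(A,a)$ is a map $a:X\to U$. The context of $C$ is canonically the singleton $S_a=X\times_UP$, with $(a,\mathsf{refl})$ as its centre.
- The code $C$ is a map $\chi':S_a\to V'$. So, by (L) for $s:P\twoheadrightarrow U$, the triple $(A,a,C)$ is a map $X\to[s,V']$.
- The term $d$ is a lift of $\chi'c_a:X\to V'$ to $U'$. Since $\chi'c_a$ is natural in $X$, it is induced by a single map $[s,V']\to V'$.

Hence such tuples correspond naturally to maps

$$k:X\to W:=[s,V']\times_{V'}U'.$$

Let $(A_0,a_0,C_0,d_0)$ be the tuple corresponding to $1_W$. Proposition 12(2) gives an eliminator $\mathsf{ind}_0$ and a witness $\beta_0$ for it. That proposition allows any reflexive relation in (β), so we take $\beta_0$ in the strictly stable $\mathsf{Id}$ just defined.

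For the tuple corresponding to $k$, define $\mathsf{ind}_d$ and $\beta_d$ by re-indexing $\mathsf{ind}_0$ and $\beta_0$ along $k$. These have the required types because $\mathsf{Id}$ and $\mathsf{refl}$ commute with re-indexing. They commute with re-indexing themselves, because re-indexing the tuple along $\sigma$ replaces $k$ by $k\sigma$.

**The types 𝟙 and Σ.** For 𝟙, take the code with universe $1\twoheadrightarrow1$ and its unique term.

For Σ, fix universes $p$ and $p':U'\twoheadrightarrow V'$. By (L), a code $A$ over $X$ and a code $B$ over $X.A$ with these universes correspond naturally to a map $k:X\to Z:=[p,V']$. Let $(A_0,B_0)$ correspond to $1_Z$, and put

$$\Sigma_AB:=(Z.A_0.B_0\twoheadrightarrow Z,\ k).$$

Both $X.A.B$ and $X.\Sigma_AB$ are pullbacks of this universe along $k$. Take the canonical isomorphism between them as the constructor.

In both cases, the code and its invertible constructor $i$ commute with re-indexing. Hence so do the eliminator $d\mapsto di^{-1}$ and its β-witness $\mathsf{refl}$. ∎

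**Corollary 18 (Biequivalence).** $\mathsf{PathCat}^{\mathsf{structured,LF}}\simeq\mathsf{Strict}^{\mathsf{LF}}$.

*Proof.* By Theorem 14, a strict model is a path category. It is structured by its root, its strict display maps with their re-indexings, and its chosen =-types. The latter extend to all fibrations along the isomorphisms with strict ones. This defines a 2-functor

$$\mathsf{Strict}^{\mathsf{LF}}\to\mathsf{PathCat}^{\mathsf{structured,LF}}.$$

On both sides the 1-cells preserve the exponents and ignore the choices. So the 2-functor is an isomorphism on hom-categories by Theorem 14. By Theorem 17, every object of the codomain has a specified equivalence with an object in the image. Hence the 2-functor is a biequivalence. ∎

## 8 Conclusion

Both halves of the correspondence come from inductive maps. In a path category the equivalences are inductive, which gives path induction. In a clan with path induction the homotopy equivalences are inductive, which gives the axioms on trivial fibrations. Cancellation along an inductive map supplies the fibrewise homotopy in each direction: the β-axiom in one, and the contraction (C) in the other. Because the β-axiom is obtained for every reflexive relation, a single splitting then yields a strict model.

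## A Weak preservation of =-types

Weak preservation of =-types is also described in [10, 5] as preservation up to homotopy equivalence. One could also ask only that the image be an =-type, without requiring it to be stable. These readings give the same 1-cells as the one in Section 3.

**Proposition 19.** *For a clan morphism $F$ between path categories, the following are equivalent:*

1. *$F$ preserves trivial fibrations.*
2. *Every $A\twoheadrightarrow\Gamma$ has a weakly stable =-type $R$ such that $FR$ is an =-type.*
3. *Every $A\twoheadrightarrow\Gamma$ has a weakly stable =-type $R$ such that $FR$ is homotopy equivalent, over $FA\times_{F\Gamma}FA$, to a weakly stable =-type.*

*If they hold, then (2) and (3) hold for all choices of weakly stable =-types, and the equivalence can be taken to respect $r$ up to fibrewise homotopy.*

*Proof.* Assume (1). By Theorem 14, $F$ preserves path fibrations, which gives (2). For (3), it suffices to compare any two path fibrations $R,R'$ on one fibration. Let $B$ be their common base. Apply Proposition 12(1) to the lift $(r,r')$ of $r$ to $R\times_BR'\twoheadrightarrow R$, and project to $R'$ using Lemma 7(2). This gives $u:R\to R'$ over $B$ with $ur\simeq_Br'$. Likewise there is $v:R'\to R$ over $B$ with $vr'\simeq_Br$. Then $vur\simeq_Br$, so $vu\simeq_B1$ by cancellation. Symmetrically, $uv\simeq_B1$.

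Assume (3). The case $\Gamma=1$ and Lemma 9(1) show that $F$ preserves $\simeq$, which gives (1).

Assume (2), and let $p:A\twoheadrightarrow\Gamma$ be a trivial fibration with section $a$. By (C), there is $h:A\to R$ with $(s,t)h=(ap,1)$. So $e_a:S_a\to A$ has the section $(p,h)$. The map $Fc_a$ is the centre of the singleton of the term $Fa$, so it is inductive by (E) for $FR$. By Lemma 10, the composite $Fa=Fe_a\circ Fc_a$ has a homotopy section. It also has the retraction $Fp$. So both $Fa$ and $Fp$ are homotopy equivalences, which gives (1). ∎
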